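# Isomorphism numbers and level torsions of latticed $F$-isocrystals with a group

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Consider a latticed $F$-isocrystal with a group $(M,\phi,G)$ over an algebraically closed field of characteristic $p>0$. We compare its isomorphism number $n_G$ with the level torsion $\ell_G$ of its Lie algebra, both normalized to be at least $1$. Vasiu proved that $n_G\le\ell_G$ if $G$ is the unit group of an algebra, and equality is known for $G=\mathbf{GL}_M$. We prove equality for all unit groups, for all reductive groups in good characteristic, and for tame parahoric groups in very good characteristic. For arbitrary $G$ and $p$ we prove that $n_G\le\ell_G+1$. For $p=2$ we construct special orthogonal examples with $n_G=\ell_G+1$ and with $n_G<\ell_G$. We also show that a truncation which does not determine a $p$-divisible group $D$ is shared by infinitely many groups isogenous to $D$, and that $D$ has an isogeny to a minimal group whose kernel is killed by $p^{n_D-1}$.

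**Contents**

1. Introduction
2. Preliminaries
3. The proof of the Main Theorem A (a) and (b)
4. The proof of the Main Theorem A (c)
5. Applications to isogeny classes
6. On the Main Theorem B

References

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p>0$. Consider a non-trivial $p$-divisible group $D$ over $k$, of codimension $c$ and dimension $d$. Its *isomorphism number* $n_D$ is the least $n\ge0$ such that $D[p^n]$, together with $c$ and $d$, determines $D$ up to isomorphism.

In [Va3], Vasiu bounded $n_D$ by a linear invariant of the Dieudonné module, the level torsion. His bound applies more generally to $F$-isocrystals whose structure group is the unit group of an algebra. The groups that come from polarizations or from Shimura varieties are usually not of this kind. Our goal is to find out how far the level torsion computes the isomorphism number once the restriction on the group is removed.

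**1.1. Latticed $F$-isocrystals with a group.** We write $W:=W(k)$ for the Witt ring, $B:=W[\frac1p]$, and $\sigma$ for their Frobenius. A *latticed $F$-isocrystal* $(M,\phi)$ consists of a finite free $W$-module $M$ and a $\sigma$-linear automorphism $\phi$ of $M[\frac1p]$. We let $\phi$ act on $\operatorname{End}(M[\frac1p])$ by conjugation.

Let $G_B$ be a connected subgroup of $\mathbf{GL}_{M[1/p]}$ whose Lie algebra is stable under $\phi$. Let $G$ be its closure in $\mathbf{GL}_M$, and put $\mathfrak g:=\operatorname{Lie}(G_B)\cap\operatorname{End}(M)$. Following [Va1], we call $(M,\phi,G)$ a *latticed $F$-isocrystal with a group*. Its isomorphism number (or $i$-number) $n_G$ is the least $n\ge0$ with the following property:

- *every $g\in G(W)$ congruent to $1$ modulo $p^n$ has the form $h^{-1}\phi(h)$ with $h\in G(W)$.*

By [Va1, Main Thm. A], the $i$-numbers of the triples $(M,g\phi,G)$ with $g\in G(W)$ are finite and bounded independently of $g$. If $(M,\phi)$ is the Dieudonné module of $D$, then $n_D=n_{\mathbf{GL}_M}$ (see [Va3, Lem. 1.4.1]).

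We call $G$ a *unit group* if $\mathfrak g$ is a $W$-subalgebra of $\operatorname{End}(M)$, so that $G$ is its group scheme of units. This is the standing Assumption 1.1.1 of [Va3].

**1.2. Level modules and torsions.** Let $(E,\phi)$ be any latticed $F$-isocrystal. Decompose $E[\frac1p]=L_+\oplus L_0\oplus L_-$ according to the signs of the slopes, with projectors $\pi_+,\pi_0,\pi_-$.

Let $O_+$ (resp. $O_0$) be the set of $x$ in $L_+$ (resp. $L_0$) such that $\phi^q(x)\in E$ for all $q\ge0$. Let $O_-$ be the set of $x\in L_-$ such that $\phi^{-q}(x)\in E$ for all $q\ge0$. Then $O_0=E^\phi\otimes_{\mathbb Z_p}W$, where $E^\phi$ is the module of fixed elements. The *level module* is the lattice
$$O(E):=O_+\oplus O_0\oplus O_-\subseteq E.$$
Let $\ell(E)$ be the least $\ell\ge0$ with $p^\ell E\subseteq O(E)$.

For a unit group, the *level torsion* $\ell_G$ of [Va3, Subsect. 1.2] is $\ell(\mathfrak g)$, with one exception: if $\ell(\mathfrak g)=0$ and $O_+\oplus O_-$ is not contained in the Jacobson radical of $\mathfrak g$, then $\ell_G=1$. For arbitrary $G$ we do not distinguish between the levels $0$ and $1$, and we put
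$$n_G^+:=\max\{1,n_G\},\qquad \ell_G^+:=\max\{1,\ell(\mathfrak g)\}.$$

**1.2.1. Earlier work.** Main Theorem A of [Va3] states that $n_G\le\ell_G$ for unit groups. It gives equality if $G=\mathbf{GL}_M$ and $(M,\phi)$ is a direct sum of isoclinic objects; Subsection 3.7 of that paper has a variant for unit groups under further splitting hypotheses.

For $G=\mathbf{GL}_M$, the splitting hypothesis was removed by Lau, Nicole, and Vasiu for Dieudonné modules [LNV, Thm. 1.6] and by Xiao for $F$-crystals [Xi, Thm. 1.2]. Nie [Ni] proved the equal characteristic analogue.

For general $G$, the stairs method of [Va1] gives a bound of about twice the Dieudonné–Fontaine torsion of $\mathfrak g$, and this torsion is at least $\ell(\mathfrak g)$. The existence of truncation bounds for reductive shtukas and displays is proved in [VW].

Recall that $p$ is *good* for a reductive group unless $p=2$ and there is a simple factor not of type $A$, or $p=3$ and there is an exceptional factor, or $p=5$ and there is a factor $E_8$. It is *very good* if moreover $p\nmid e$ for each factor of type $A_{e-1}$.

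**1.3. Main Theorem A.** *Let $(M,\phi,G)$ be a latticed $F$-isocrystal with a group over $k$.*

**(a)** *We always have $n_G^+\le\ell_G^++1$.*

**(b)** *We have $n_G^+=\ell_G^+$ in each of the following cases:*

- **(i)** *$G$ is a unit group (and then even $n_G=\ell_G$);*
- **(ii)** *$G$ is a reductive group scheme over $W$ and $p$ is good for $G_B$;*
- **(iii)** *$G_B$ is reductive and splits over a tame extension of $B$, the group scheme $G$ is parahoric, and $p$ is very good for $G_B$.*

**(c)** *For $p=2$, there are examples with $G\cong\mathbf{SO}_8$ and $n_G^+=\ell_G^++1$, and examples with $G\cong\mathbf{SO}_{48}$ and $n_G^+<\ell_G^+$. For every $p$, there are examples with $G$ smooth, $n_G^+=1$, and $\ell_G^+$ arbitrarily large.*

Thus Vasiu's inequality is an equality whenever his assumption holds. The bound in (a) is optimal, already among reductive groups. If the condition on $p$ is dropped from (ii), then both inequalities between $n_G^+$ and $\ell_G^+$ can fail.

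We do not decide exactly which root systems give equality at a bad prime; for instance, symplectic groups with $p=2$ are not covered. We also do not decide whether $\ell_G^+-n_G^+$ is bounded on reductive groups.

**1.4. Applications to $p$-divisible groups.** Suppose that $p>2$ and that $D$ has a principal quasi-polarization $\lambda$, which induces the form $\psi$ on its Dieudonné module $M$. The least positive truncation level that determines $(D,\lambda)$ is $n^+_{\mathbf{Sp}(M,\psi)}$ (see [Va1, 3.2.2 and 3.2.5] and [NV, Sect. 4]). By Theorem 1.3 (b), it equals $\ell^+_{\mathbf{Sp}(M,\psi)}$.

The next Theorem, proved in Section 5, strengthens the known equality for $\mathbf{GL}_M$. It says that the level torsion remains sharp when the isogeny class is prescribed. A special case of this sharpness is noted in [Va3, Rm. 3.6 (b)].

**1.4.1. Theorem.** *Let $1\le m<\ell_{\mathbf{GL}_M}$. The pairs $(M,g\phi)$ with $g\equiv1$ modulo $p^m$ that have the same Newton polygon as $(M,\phi)$ form infinitely many isomorphism classes. In particular, if $1\le m<n_D$, then infinitely many pairwise non-isomorphic $p$-divisible groups $C$ are isogenous to $D$ and satisfy $C[p^m]\cong D[p^m]$.*

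**1.5. Minimal heights.** The isogeny class of $D$ contains a unique minimal $p$-divisible group $D_0$ in the sense of [Oo1]. The *minimal height* $q_D$ is the least $q$ such that some isogeny $D\to D_0$ has kernel killed by $p^q$. By [Oo1], [Oo2], and [Va3, Main Thm. B], we have $n_D\le1$ if and only if $q_D=0$. The following Theorem extends this to all levels.

**1.6. Main Theorem B.** *If $cd>0$, then*
$$q_D+1\le n_D\le2q_D+1.$$
*For every value of $q_D$, each of the two bounds is attained.*

The new part is the lower bound; the upper bound follows from [Va3, Prop. 1.4.4]. As a consequence, we remove the isoclinic hypothesis from [Va3, Prop. 1.4.3].

**1.6.1. Corollary.** *For every product $D=\prod_{i\in I}D_i$ of at least two non-trivial $p$-divisible groups, we have*
$$n_D\le\max\{1,\ n_{D_i},\ n_{D_i}+n_{D_j}-1\mid i,j\in I,\ i\ne j\}.$$

## 2. Preliminaries

Let $(E,\phi)$ be a latticed $F$-isocrystal. We write $[t]$ for Teichmüller representatives. Forms of the next Lemma occur in [LNV, Sect. 8], [Xi], and [Ni]. We need it for arbitrary $E$, so we include a proof.

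**2.1. Lemma.** *For $m\ge0$, we have $p^mE\subseteq(\phi-1)E$ if and only if $m\ge\ell(E)$.*

*Proof:* Let $(e_i)$ be a $\mathbb Z_p$-basis of $E^\phi$. Let $x'\in O(E)$ and $t\in k$, and write $\pi_0x'=\sum c_ie_i$. The solutions in $E$ of $(\phi-1)y'=[t]x'$ are the elements
$$y'=-\sum_{q\ge0}[t]^{p^q}\phi^q(\pi_+x')+\sum_iz_ie_i+\sum_{q\ge1}[t]^{p^{-q}}\phi^{-q}(\pi_-x'),\tag{1}$$
where $z_i\in W$ and $\sigma(z_i)-z_i=[t]c_i$. Such $z_i$ exist. Hence $O(E)\subseteq(\phi-1)E$, which proves the "if" part.

Suppose now that $p^mE\subseteq(\phi-1)E$ and $m<\ell(E)$. Choose $x\in p^mE\setminus O(E)$ with $x':=px\in O(E)$. For each $t\in k$, one of the elements (1) lies in $pE$.

The equations $z_i^p-z_i=t\bar c_i$ define an algebraic group $\mathcal Z$ that is finite and étale over the $t$-line. Modulo $pE$ the sums in (1) are finite, and they define a homomorphism from the perfection of $\mathcal Z$ to $E/pE$. Its kernel is infinite, so it contains the identity component.

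At the origin of $\mathcal Z$ we have the expansion $z_i=-\sum_{q\ge0}(t\bar c_i)^{p^q}$. We substitute it in (1) and set the coefficient of each power of $t$ equal to zero. This gives
$$\phi^q(\pi_+x+\pi_0x)\in E\quad(q\ge0),\qquad \phi^{-q}(\pi_-x)\in E\quad(q\ge1).$$
Since $\phi^q(\pi_+x)\to0$ and $\phi(O_0)=O_0$, we get $\pi_0x\in O_0$. Then $\pi_+x\in O_+$. Finally $\pi_-x\in E$, and so $\pi_-x\in O_-$. This contradicts $x\notin O(E)$. $\square$

**2.2. Pairs and codimensions.** A *pair* $(H,\phi)$ consists of a smooth affine group scheme $H$ over $W$ and a $\sigma$-linear automorphism $\phi$ of $H_B$. We write $\dim H$ for the relative dimension and $\mathfrak h:=\operatorname{Lie}(H)$. Every latticed $F$-isocrystal, such as $(\mathfrak h,\phi)$, is a pair when viewed as a vector group.

For a perfect $k$-algebra $R$, the map $\phi$ acts on $H(W(R)[\frac1p])$. For $m\ge0$, let $K_m(R)$ be the kernel of reduction modulo $p^m$ on $H(W(R))$. Consider the subgroup
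$$\Gamma_m(R):=\{h\in K_0(R)\mid h^{-1}\phi(h)\in K_m(R)\}.$$
We omit $R$ if $R=k$, and we write $K_m(H)$ and $\Gamma_m(H)$ when several pairs occur.

The functor $K_0/K_N$ is the perfection of the Greenberg transform $H_N$ of $H$, which is a smooth affine $k$-group of dimension $N\dim H$. There is an integer $a\ge0$ with $\phi(K_{N+a})\subseteq K_N$ for all $N$. So for large $N$ the quotient $\Gamma_m/K_N$ is defined. It is a closed subgroup of $K_0/K_N$, being given by the vanishing of finitely many Witt coordinates. Its codimension does not depend on $N$, and we denote it by $c_H(m)$.

For $N\ge m$, the group $\Gamma_m$ acts on $K_m/K_N$ by $g\mapsto h^{-1}g\phi(h)$. The action is algebraic and factors through some $\Gamma_m/K_{N'}$. The stabilizer of $1$ is $\Gamma_N$. Therefore
$$\dim(\text{orbit of }1\text{ in }K_m/K_N)=c_H(N)-c_H(m).\tag{2}$$
Such actions, and the unipotence of their stabilizers, are used for truncated Barsotti–Tate groups in [Va2] and [GV].

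**2.3. Lemma.** *Let $e$ be the rank of $E$ and let $N\ge\max\{m,\ell(E)\}$.*

**(a)** *We have $c_E(N)-c_E(m)=(N-m)e$ if and only if $m\ge\ell(E)$.*

**(b)** *We have $c_E(N)=Ne+s(E)$, where $-s(E)$ is the sum of the negative slopes of $E$, counted with multiplicities.*

*Proof:* The orbit of $0$ is a subgroup of the connected group $p^mE/p^NE$. It has full dimension if and only if $p^mE\subseteq(\phi-1)E+p^NE$. Thus (a) follows from (2) and Lemma 2.1.

For (b), let $P:=p^jO(E)$ with $j$ large. Then
$$P':=(\phi-1)P=p^j(O_+\oplus O_0\oplus\phi(O_-))$$
lies in $p^NE$, and $P'/P$ has length $s(E)$. The homomorphism $\phi-1:\Gamma_N/P\to p^NE/P'$ is surjective, with the finite kernel $(E^\phi+P)/P$. Comparing dimensions gives (b). $\square$

## 3. The proof of the Main Theorem A (a) and (b)

We call a pair $(H,\phi)$ *balanced* if $c_H=c_{\mathfrak h}$. In Subsection 3.1 we give a way to recognize balanced pairs, and in Subsection 3.2 we compute their $i$-numbers. The remaining Subsections treat the cases of the Theorem. The plan of reducing to Lemma 2.1 is that of [Ni], where the reduction for $\mathbf{GL}$ uses the Bruhat decomposition.

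Let $\hat H$ be the formal completion of $H$ along the identity section.

**3.1. Proposition.** *Let $(H,\phi)$ and $(H',\phi)$ be pairs. Let $\lambda:\hat H\to\hat H'$ be an isomorphism of pointed formal $W$-schemes, not necessarily a homomorphism. Suppose that $\lambda\circ\phi=\phi\circ\lambda$ as formal power series over $B$. Then $c_H=c_{H'}$.*

*Proof:* Fix $m\ge0$ and a large $N$. For a local artinian $k$-algebra $A$ with residue field $k$, the kernel of $W_N(A)\to W_N(k)$ is nilpotent. Hence $\lambda$ identifies the complete local rings of $H_N$ and $H'_N$ at the identity.

It suffices to show that $\Gamma_m(H)$ and $\Gamma_m(H')$ define the same closed subset of the spectrum of this ring. Such closed subsets are determined by their local $k[[t]]$-valued points.

Let $R$ be the $t$-adic completion of $k[t^{1/p^\infty}]$ and let $I:=[t^{1/p^N}]W(R)$. The ideal $I^j$ consists of the Witt vectors all of whose Teichmüller digits are divisible by $t^{j/p^N}$. Consequently $W(R)$ and each $W_m(R)$ are $I$-adically complete and separated, the rings $W(R)/I^j$ have no $p$-torsion, and
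$$W(R)[\tfrac1p]\hookrightarrow\varprojlim_j\,(W(R)/I^j)[\tfrac1p].$$

A $k[[t]]$-valued point of $H_N$ through the identity lifts to some $h\in H(W(R))$ with $h\equiv1$ modulo $I$. The corresponding point of $H'_N$ then lifts to $h':=\lambda(h)$. As $\sigma(I)\subseteq I$, the hypothesis gives $\lambda(\phi(h))=\phi(h')$ over every ring $(W(R)/I^j)[\frac1p]$.

Suppose that one of $\phi(h)$ and $\phi(h')$ is a $W(R)$-valued point. Then it is congruent to $1$ modulo $I$, so we can apply $\lambda$ or $\lambda^{-1}$ to it over $W(R)$. By the displayed injection, the other one is also $W(R)$-valued, and $\lambda(\phi(h))=\phi(h')$ holds over $W(R)$.

Since $\lambda$ and $\lambda^{-1}$ have coefficients in $W$, we then have $\phi(h)\equiv h$ modulo $p^m$ if and only if $\phi(h')\equiv h'$ modulo $p^m$. $\square$

In particular, $(H,\phi)$ is balanced if there is a $W$-morphism $\lambda:H\to\mathfrak h$ with $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$ that commutes with $\phi$ over $B$.

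**3.2. Proposition.** *Let $m\ge1$.*

**(a)** *Let $(H,\phi)$ be balanced. Suppose that the identity component of $\Gamma_m/K_{N'}$ is unipotent for all large $N'$. Then, for large $N$, the group $\Gamma_m$ is transitive on $K_m/K_N$ if and only if $m\ge\ell(\mathfrak h)$.*

**(b)** *Let $(M,\phi,G)$ be as in Subsection 1.1, with $G$ smooth. Then the unipotence condition of (a) holds for $(G,\phi)$. If this pair is balanced, then $n_G^+=\ell_G^+$.*

*Proof:* The variety $K_m/K_N$ is affine and irreducible. Orbits of unipotent groups on affine varieties are closed (Kostant–Rosenlicht). So the action is transitive if and only if the orbit of $1$ has dimension $(N-m)\dim H$. Now (a) follows from (2) and Lemma 2.3 (a).

Let $h\in\Gamma_m(G)$. The characteristic polynomial of $\phi(h)$ on $M$ is obtained from that of $h$ by applying $\sigma$. As $\phi(h)\equiv h$ modulo $p$, the reduction of this polynomial has coefficients in $\mathbb F_p$. It is therefore constant on the identity component, whose image in $\mathbf{GL}_{M/pM}$ is thus unipotent. Since $K_1/K_{N'}$ is unipotent too, the first assertion of (b) holds.

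For $N\ge\max\{m,n_G\}$, the action on $K_m/K_N$ is transitive if and only if $m\ge n_G$. Together with (a), this gives the second assertion. $\square$

**3.3. Proof of 1.3 (a).** Here $G$ need not be smooth. Let $\mathcal U$ be the $W$-group scheme of those $Y\in\operatorname{End}(M)$ for which $1+pY$ is invertible, with the law $Y+Y'+pYY'$. The map $Y\mapsto1+pY$ identifies $\mathcal U_B$ with $\mathbf{GL}_{M[1/p]}$. Let $H$ be the closure of $G_B$ in $\mathcal U$. Consider
$$\lambda(Y):=p^{-1}\log(1+pY)=\sum_{j\ge1}\frac{(-p)^{j-1}}{j}Y^j.$$
Its coefficients lie in $\mathbb Z_p$ and tend to $0$, also for $p=2$.

Let $f$ be a linear form on $\operatorname{End}(M)$ that vanishes on $\mathfrak g$. If a point of $G$ over a finite extension of $W$ is congruent to $1$ modulo $p$, then its logarithm lies in the Lie algebra. So $f\circ\lambda$ vanishes at all points of the rigid generic fibre of the $p$-adic completion of $H$. This fibre is reduced and $H$ is flat. Hence $f\circ\lambda=0$ on that completion.

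Taking linear terms modulo $p$, we get $\operatorname{Lie}(H_k)\subseteq\mathfrak g/p\mathfrak g$. Therefore $H$ is smooth, $(\mathfrak h,\phi)\cong(\mathfrak g,\phi)$, and $\lambda$ is an isomorphism $\hat H\to\hat{\mathfrak h}$. It commutes with $\phi$, so $(H,\phi)$ is balanced. Moreover $H_k$ is unipotent, being a subgroup of a vector group.

We apply Proposition 3.2 (a) with $m=\ell_G^+$ and a large $N\ge n_G$. It shows that every $g\in G(W)$ congruent to $1$ modulo $p^{m+1}$ has the form $h^{-1}g'\phi(h)$, with $h,g'\in G(W)$ and $g'\equiv1$ modulo $p^{N+1}$. Hence $n_G\le m+1$. $\square$

**3.4. Unit groups.** If $G$ is a unit group, then $\lambda(g):=g-1$ shows that $(G,\phi)$ is balanced. Thus $n_G^+=\ell_G^+$. As $n_G\le\ell_G$ by [Va3, Thm. 1.3 (a)], it remains to show that $n_G=0$ implies $\ell_G=0$.

Suppose that $n_G=0$. By (2) and Lemma 2.3 (a), applied with $m=0$, we have $\mathfrak g=O_+\oplus O_0\oplus O_-$.

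We now use an argument familiar from the theory of tidy subgroups [Wi]. For $a\le0\le b$ put $K^{[a,b]}:=\bigcap_{i=a}^b\phi^i(K_0)$. Write $g\in K^{[a,b]}$ as $h^{-1}\phi(h)$ with $h\in K_0$. For $a\le i\le b$, we have $h\in\phi^i(K_0)$ if and only if $\phi(h)\in\phi^i(K_0)$. Hence $h\in K^{[a-1,b]}$, and so
$$K^{[a,b]}=K^{[a-1,b]}K^{[a,b+1]}.$$
Induction on $q$ gives $K^{[0,b]}=K^{[-q,b]}K^{[0,b+1]}$ for $q\ge1$. Using this for $b=0,\dots,q-1$, we obtain $K_0=K^{[-q,0]}K^{[0,q]}$.

Let $S$ be a simple quotient of $\mathfrak g$; it is a matrix algebra over $k$. Let $S_\pm$ be the image in $S$ of the algebra $O_0\oplus O_\pm$. For large $q$ we have $\phi^q(O_+)+\phi^{-q}(O_-)\subseteq p\mathfrak g$. The factorization of $K_0$ then gives $S^\times=S_+^\times S_-^\times$.

Suppose that one of $O_+$ and $O_-$, say $O_+$, has non-zero image in $S$. This image is a nilpotent ideal of $S_+$, so $S_+\ne S$. Therefore $O_-$ also has non-zero image. Each of $S_\pm$ now has a non-zero nilpotent ideal, and thus it stabilizes a non-zero proper subspace $V_\pm$ of the simple $S$-module.

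The function $g\mapsto\dim(V_+\cap gV_-)$ is constant on $S_+^\times S_-^\times$ but not on $S^\times$. This contradiction shows that $O_+\oplus O_-$ lies in the radical. Hence $\ell_G=0$, which ends case (i). $\square$

**3.5. Reductive groups.** Let $(H,\phi)$ be a pair with $H$ reductive. A pinning identifies $H$ with the base change of a split group over $\mathbb Z_p$, and we can write
$$\phi=\operatorname{Int}(b)\circ\theta\circ\sigma,$$
where $b\in H^{\mathrm{ad}}(B)$ and $\theta$ is a pinned automorphism. If $H=G$, then $\theta$ permutes the weights of $M$. These generate the character group, so $\theta$ has finite order. We consider only pairs with this property.

**3.5.1. Lemma.** *The pair $(H,\phi)$ is balanced if and only if $(H^{\mathrm{ad}},\phi)$ is.*

*Proof:* Let $Z$ be the centre of $H$. Let $T$ be a copy of the maximal torus of the pinning, on which we let $\phi$ act as $\theta\sigma$. Put $H':=(H\times T)/Z$ and $T':=T/Z$. We have exact sequences of pairs
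$$1\to H\to H'\to T'\to1,\qquad 1\to T\to H'\to H^{\mathrm{ad}}\to1.$$
They stay exact on $K_m$ and on Lie algebras. On $T$ and $T'$, the map $\phi$ is the Frobenius of a $\mathbb Z_p$-structure. So for these tori $K_m$ has finite index in $\Gamma_m$. We check two claims.

*The image of $\Gamma_m(H')$ in $T'(W)$ contains $K_m(T')$.* Write $b=k_1\mu(p)k_2$ by the Cartan decomposition. There is a maximal torus $T_1$ of $H'$ over $W$ on which $\phi$ agrees with $\operatorname{Int}(k_1k_2)\theta\sigma$. Then $K_m(T_1)\subseteq\Gamma_m(H')$, and $T_1\to T'$ is smooth and surjective.

*The map $\Gamma_m(H')\to\Gamma_m(H^{\mathrm{ad}})$ is onto.* Lift a given element to $h\in H'(W)$. Then $\phi(h)=zhu$ with $u\in K_m(H')$ and $z\in T(B)$. Take a closed embedding of $H'$ into a general linear group over $W$. In it, both $\phi(h)$ and $hu$ have unit eigenvalues. So does the central element $z$, and hence $z\in T(W)$. By Lang's theorem we can remove $z$ by changing $h$ by an element of $T(W)$.

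The two claims give
$$c_H(m)+m\dim T'=c_{H'}(m)=c_{H^{\mathrm{ad}}}(m)+m\dim T.$$
The same proof gives the same identities for the Lie algebras. One uses $p^m\operatorname{Lie}(T_1)$ in the first claim and integrality of eigenvalues in the second. Subtracting the two sets of identities proves the Lemma. $\square$

**3.5.2. End of case (ii).** By the Lemma, we can replace $G$ by any group with the same adjoint group to which $\theta$ lifts with finite order. So we take $H$ to be a product of general linear groups and of simply connected simple groups not of type $A$.

Let $\rho$ be the sum of the standard representations of the classical factors and the adjoint representations of the exceptional ones. As $p$ is good, the trace form of $\rho$ is perfect on $\mathfrak h$ (see [SS, Ch. I, 5.3]). Let $\operatorname{pr}$ be the orthogonal projection from the endomorphism algebra of the representation onto $\mathfrak h$. Put
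$$\lambda_0(h):=\operatorname{pr}(\rho(h)-1).$$
This is the map of Bardsley and Richardson [BR], called a quasi-logarithm in [KV]. It is defined over $\mathbb Z_p$ and commutes with $H^{\mathrm{ad}}$. It vanishes at $1$, where its differential is the identity.

Let $e$ be the order of $\theta$. Choose $\varepsilon\in W(\mathbb F_{p^e})$ of trace $1$ over $\mathbb Z_p$, and put
$$\lambda:=\sum_{i=0}^{e-1}\sigma^i(\varepsilon)\,\theta^i\circ\lambda_0\circ\theta^{-i}.\tag{3}$$
Then $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$. Moreover $\lambda$ commutes with $\theta\sigma$ and with $\operatorname{Int}(b)$, hence with $\phi$. Thus $H$ and $G$ are balanced, and Proposition 3.2 (b) applies. $\square$

**3.6. Parahoric groups.** In case (iii), let $G$ be attached to the point $x$ of the building. Let $B'$ be a tame splitting field, obtained by adjoining a root of $p$. Let $W'$ be its ring of integers, and extend $\sigma$ by fixing that root. We use tame descent: $\mathfrak g$ is the intersection of $\mathfrak g[\frac1p]$ with the parahoric Lie algebra $\mathfrak g'_x$ over $W'$ (see [Ad, Prop. 1.4.1]).

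Let $G^{\mathrm{sc}}$ be the parahoric at $x$ of the simply connected cover of the derived group. Let $\mathcal Z$ be the connected Néron model of the connected centre. As $p$ is very good, the isogeny $G^{\mathrm{sc}}_B\times\mathcal Z_B\to G_B$ has degree prime to $p$. It therefore identifies the parahoric Lie algebras over $W'$, and hence over $W$. By Proposition 3.1, it suffices to show that $G^{\mathrm{sc}}$ and $\mathcal Z$ are balanced.

The map $\phi$ extends to $\mathcal Z$. On the Greenberg transforms of $\mathcal Z$ and of its Lie algebra it has zero differential, and thus finitely many fixed points. Both codimension functions are therefore $m\mapsto m\dim\mathcal Z$.

So let $G_B$ be simply connected. It is quasi-split by Steinberg's theorem. Thus it is the twist of a pinned split group by a group $\Delta$ of pinned automorphisms of order prime to $p$. Moreover $\phi=\operatorname{Int}(b)\theta\sigma$, with $\theta$ pinned and normalizing $\Delta$.

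Define $\lambda_0$ for the split group as in Subsubsection 3.5.2; the trace form is perfect on the special linear factors because $p$ is very good. Average $\lambda_0$ over $\Delta$ and then apply (3). The result descends to a morphism $\lambda:G_B\to\mathfrak g[\frac1p]$ that commutes with $\phi$ and has $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$.

For every point $y$ of the building over $B'$, the map $\lambda_0$ sends the parahoric subgroup at $y$ into $\mathfrak g'_y$. To see this, we can assume by equivariance that $y$ lies in the standard apartment. Then $\rho$ maps the parahoric into the order defined by $y$, and $\operatorname{pr}$ maps this order to $\mathfrak g'_y$ because it is integral and respects weight spaces.

It follows that $\lambda(G(W))\subseteq\mathfrak g$. As $G$ is smooth, $\lambda$ extends over $W$. Hence $G$ is balanced. This ends the proof of Theorem 1.3 (b). $\square$

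## 4. The proof of the Main Theorem A (c)

Subsection 4.1 describes a construction common to the two orthogonal examples. In Subsection 4.2, a quadratic term with denominator $2$ prevents an isomorphism. In Subsection 4.3, such a term cancels a non-integral linear term, because $\sigma(z)\equiv z^2$ modulo $2$. Subsection 4.4 treats smooth groups.

**4.1. Notations for $p=2$.** Let $V$ be a split quadratic space of even dimension over $B$, with bilinear form $\langle\,,\rangle$ and $Q(x)=\frac12\langle x,x\rangle$. We fix a basis in which the form has rational coefficients, and we let $\sigma$ fix this basis. The basis vectors are given integer *degrees* such that the form is homogeneous of degree $0$.

We identify $\mathfrak{so}(V)$ with $\Lambda^2V$ by $(x\wedge y)(u)=\langle y,u\rangle x-\langle x,u\rangle y$. The invariant form $\kappa(A,A'):=\frac12\operatorname{tr}(AA')$ satisfies
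$$\kappa(A,x\wedge y)=\langle Ax,y\rangle.$$

Let $s$ be a large even integer. The symbol $O(2^j)$ denotes an element with coordinates in $2^{j-C}W$, for a constant $C$ independent of $s$. Let $\theta$ be a degree preserving isometry with $\theta^2=1$ and with matrix over $\mathbb Z_2$. Let $\phi$ act in degree $i$ as $2^{2si}\theta\sigma$.

On $\operatorname{End}(V)$ and on $\Lambda^2V$, the projectors $\pi_+,\pi_0,\pi_-$ are given by the sign of the degree. Each $X=O(2^j)$ has a preimage under $\phi-1$ that is $O(2^j)$. Every preimage $Y$ satisfies
$$\pi_+Y=-\pi_+X+O(2^{j+2s}),\qquad\pi_-Y=O(2^{j+2s}).\tag{4}$$

Let $v,w$ be rational vectors that span a totally isotropic plane $U$. Put $N^1:=Wv+Ww$, $Z:=v\wedge w$, and $Z_*:=\pi_*Z$ for $*\in\{+,0,-\}$. In both examples we will have $Z_+U+Z_0U\subseteq U^\perp$. We fix an integer $a$ such that $Q$ is integral on $2^{-a}(Z_+N^1+Z_0N^1)$.

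Choose a decomposition $V=U\oplus V^0\oplus V^{-1}$, with $V^{-1}$ totally isotropic and $V^0=(U\oplus V^{-1})^\perp$. Let $N^{-1}\subseteq V^{-1}$ be the lattice dual to $N^1$. Let $N^0$ be a maximal $Q$-integral lattice of $V^0\cong U^\perp/U$ that contains the image of $2^{-a}(Z_+N^1+Z_0N^1)$. As $V^0$ is split, $N^0$ has a hyperbolic basis. None of these choices depends on $s$. We take
$$M:=2^{-s}N^1\oplus N^0\oplus2^sN^{-1},\qquad G:=\mathbf{SO}(M,Q).$$
Then $G$ is reductive and $\mathfrak g=\Lambda^2M$ is self-dual for $\kappa$. With $\mathfrak n^1:=N^1\wedge N^0$, we have
$$\mathfrak g=2^{-2s}WZ\oplus2^{-s}\mathfrak n^1\oplus\mathfrak r,\tag{5}$$
where all elements of $\mathfrak r$ are $O(1)$. Moreover $\kappa(\mathfrak n^1,Z)=0$, while $\kappa(\mathfrak n^1,Z_+)$ and $\kappa(\mathfrak n^1,Z_0)$ lie in $2^aW$.

The projector $\pi_-$ is adjoint to $\pi_+$. By self-duality, $\ell(\mathfrak g)$ is therefore the least $\ell\ge0$ such that
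$$2^\ell\kappa(\phi^q\pi_*A,A')\in W\quad\text{for all }A,A'\in\mathfrak g,\ q\ge0,\ *\in\{+,0\}.\tag{6}$$

Finally, let $X,Y\in\Lambda^2V$ be $O(2^s)$ and put $h:=\exp Y$. For $u,u'\in N^1$ we have
$$\langle hu,u'\rangle=\langle Yu,u'\rangle-\tfrac12\langle Yu,Yu'\rangle+O(2^{3s}).\tag{7}$$
The equation $\phi(h)=h\exp X$ is equivalent to $\phi(Y)=\log(\exp Y\exp X)$. It implies
$$(\phi-1)Y=X+\tfrac12[Y,X]+O(2^{3s}).\tag{8}$$

**4.2. Example with $n_G^+=\ell_G^++1$.** Let $V$ have the hyperbolic basis $e_{\pm1},\dots,e_{\pm4}$, with $\langle e_i,e_{-i}\rangle=1$ and $\deg e_{\pm i}=\pm(5-i)$. Take $\theta=1$. Put
$$(q_1,q_2,q_3,q_4):=(1,-3,3,-1),\qquad f_i:=e_i+q_ie_{-i},\qquad f_i':=e_i-q_ie_{-i},$$
$$v:=f_1+f_2+f_3+f_4,\qquad w:=-3f_1-f_2+f_3+3f_4.$$
The plane $U$ is totally isotropic. We have $Z=2\sum_{i<j}(j-i)f_i\wedge f_j$. Hence $Z_0=0$ and $Z_+=2\sum_{i<j}(j-i)e_i\wedge f_j$, and we compute
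$$Z_+v=2(f_2'-f_3'),\qquad Z_+w=-6(f_2'+f_3').$$
These two vectors are isotropic and orthogonal to $U$, and $\langle Z_+v,Z_+w\rangle=-144$. So we can take $a=2$, and then $\kappa(\mathfrak n^1,Z_+)=4W$.

**4.2.1. The level torsion.** We evaluate (6) by means of (5). For $\phi^q\pi_0$ the pairings are $O(2^{-2s})$, because $Z_0=0$. The same estimate holds for $\phi^q\pi_+$ with $q\ge1$.

For $\pi_+$ we have $\kappa(Z_+,Z)=0$. For $A\in\mathfrak n^1$ we have $\kappa(\pi_+A,Z)=\kappa(A,Z_-)=-\kappa(A,Z_+)$. So the pairings between the first two summands of (5) generate $2^{2-3s}W$, and all the others are $O(2^{-2s})$. Thus $\ell(\mathfrak g)=3s-2$.

**4.2.2. The $i$-number.** Choose $t\in W$ whose reduction is not in $\mathbb F_4$, and put $\varepsilon:=2^{s-2}t$. The element $g:=\exp(\varepsilon Z)=1+\varepsilon Z$ of $G(W)$ is congruent to $1$ modulo $2^{3s-2}$. We suppose that $\phi(h)=hg$ with $h\in G(W)$, and we derive a contradiction.

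We have $(\phi-1)h=\varepsilon hZ$. By (4), the off-diagonal entries of $h$ are $O(2^s)$ times its largest entry. Since $h$ has unit eigenvalues, it follows that $h$ is a diagonal matrix of units, up to $O(2^s)$.

As $h$ preserves $M$, the vectors $hv$ and $hw$ lie in $U+O(2^s)$. The plane $U$ consists of the vectors $\sum u_if_i$ such that $(u_i)$ is an arithmetic progression. Hence all diagonal entries of $h$ agree up to $O(2^s)$. As $h$ is orthogonal, $h=\pm1+O(2^s)$. Changing the sign if necessary, we write $h=\exp Y$ with $Y=O(2^s)$.

Formulas (4) and (8) give
$$\pi_+Y=-\varepsilon Z_+-\tfrac\varepsilon2\pi_+[Y,Z]+O(2^{3s}),\qquad(\sigma-1)\pi_0Y=O(2^{2s}),\qquad\pi_-Y=O(2^{3s}).$$
Thus $Y=Y'-\varepsilon Z_++O(2^{2s})$, where $Y'$ is diagonal with entries in $\mathbb Q_2$. We also have $\kappa(\pi_0Y,Z)=0$ and
$$\kappa(\pi_+[Z_+,Z],Z)=\kappa([Z_+,Z_-],Z_-)=0.$$
Therefore (7) becomes
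$$\langle hv,w\rangle=c_0+c_1\varepsilon+72\varepsilon^2+O(2^{3s}),\qquad c_0,c_1\in\mathbb Q_2.$$

The left side lies in $2^{2s}W$, since $2^{-s}v$ and $2^{-s}w$ belong to $M$. So $c_0'+c_1't+\frac92t^2\in W$ for some $c_0',c_1'\in\mathbb Q_2$. This is impossible, because the reductions of $1,t,t^2$ are linearly independent over $\mathbb F_2$.

Hence $n_G>3s-2$. By Theorem 1.3 (a), we get $n_G=3s-1$. $\square$

**4.3. Example with $n_G^+<\ell_G^+$.** Let $V_6$ be the orthogonal sum of a space with hyperbolic basis $e_{\pm1},e_{\pm2}$ and of two lines spanned by vectors $f,f'$ with $Q(f)=Q(f')=1$. Put $\deg e_i=i$ and $\deg f=\deg f'=0$. The vectors
$$v_0:=e_2-e_{-2}+e_1+f,\qquad w_0:=e_2-e_{-2}+2e_{-1}+f'$$
span a totally isotropic plane $U_0$. The vector $\xi:=e_1-f'$ lies in $U_0^\perp$, and $\langle\xi,\xi\rangle=2$. The parts of $v_0\wedge w_0$ of positive degree and of degree zero are
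$$e_2\wedge(w_0-v_0)+e_1\wedge f'\qquad\text{and}\qquad2e_1\wedge e_{-1}+f\wedge f'.$$
Modulo $U_0$, they send $(v_0,w_0)$ to $(0,2\xi)$ and to $(2\xi,-2\xi)$, respectively.

Let $P$ have the hyperbolic basis $x_{\pm1},x_{\pm2}$, with $\deg x_i=10i$. Put $x:=x_1+\frac12x_{-1}$ and $x':=x_2-\frac12x_{-2}$. The space $V':=V_6\otimes P$, with the product of the bilinear forms, is split. In it we take
$$v:=v_0\otimes(x+x'),\qquad w:=(w_0+2v_0)\otimes x+w_0\otimes x'.$$

If $v_{(i)}$ and $w_{(i)}$ are the components of degree $i$, then for $u\in U$ we have
$$Z_+u=\sum_{i+j>0}\bigl(\langle w_{(j)},u\rangle v_{(i)}-\langle v_{(j)},u\rangle w_{(i)}\bigr).$$
The vector $Z_0u$ is the same sum over $i+j=0$. A sum over all degrees $j$ of one block $V_6\otimes x_l$ vanishes, because $U_0$ is totally isotropic. So only opposite blocks interact, and the computation reduces to the one in $V_6$, with the factor $\frac12$ for $x$ and $-\frac12$ for $x'$.

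Put $y_1:=\frac12\xi\otimes(x-x')$ and $y_2:=\frac12\xi\otimes(x+x')$. Modulo $U_0\otimes P$, we obtain
$$Z_+v\equiv0,\qquad Z_+w\equiv2y_1,\qquad Z_0v\equiv2y_1,\qquad Z_0w\equiv2y_2.\tag{9}$$
The vectors $y_1,y_2$ are isotropic, they are orthogonal to the totally isotropic space $U_0\otimes P$, and $\langle y_1,y_2\rangle=1$. So we can take $a=1$. Also $\kappa(Z_*,Z)=0$ for each $*\in\{+,0,-\}$.

We now let $V:=V'\perp V'$, of dimension $48$, with $v,w$ in the first summand. On the two copies of the degree $i$ part of $V'$, let $\theta$ act through
$$\begin{pmatrix}\delta_i&\sqrt{1-\delta_i^2}\\ \sqrt{1-\delta_i^2}&-\delta_i\end{pmatrix},$$
where $\delta_{\pm11}=2^{s/2}$ and all the other $\delta_i$ are $0$.

Put $Z_0':=\phi(Z_0)$, so that $\phi(Z_0')=Z_0$. Each of the components of $Z_0$ in the degrees $(11,-11)$ and $(21,-21)$ has the form $\pm u\wedge u^*$ for a hyperbolic pair $(u,u^*)$. From the definition of $\theta$ we get
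$$\kappa(Z_0',Z)=2^s,\qquad Z_0'N^1=O(2^{s/2}).\tag{10}$$
By (5), (6), and (10), we have $\ell(\mathfrak g)\ge3s$. We will show that $n_G\le3s-1$.

**4.3.1. A solution over $B$.** Let $g\in G(W)$ be congruent to $1$ modulo $2^{3s-1}$. By (5),
$$X:=\log g=2^{s-1}tZ+2^{2s-1}A+O(2^{3s}),\qquad t\in W,\ A\in\mathfrak n^1.$$
Choose $z\in W$ with $\sigma^2(z)-z=t$, and put
$$Y_1:=2^{s-1}\bigl(-tZ_++zZ_0+\sigma(z)Z_0'\bigr).$$
By (4), the linear equation $(\phi-1)Y=X$ has a solution of the form $Y_1+O(2^{2s})$.

On elements $Y=O(2^s)$, the function $\log(\exp Y\exp X)-Y-X$ has values $O(2^{2s})$ and contracts differences by a factor $O(2^s)$. By successive approximation, there is thus an element $Y=Y_1+O(2^{2s})$ such that $h:=\exp Y$ satisfies $\phi(h)=hg$. By (8),
$$T:=(\phi-1)Y-2^{s-1}tZ=2^{2s-1}A+2^{s-2}t[Y_1,Z]+O(2^{3s}).$$

For $C,C'\in\Lambda^2V$ we have
$$\kappa([C',Z],C)=\langle Cv,C'w\rangle-\langle C'v,Cw\rangle.$$
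By (9), this vanishes if $C,C'\in\{Z,Z_+,Z_0\}$. By (10), it is $O(2^{s/2})$ if we also allow $Z_0'$. Hence
$$\kappa(T,C)\in2^{2s}W\quad\text{for }C\in\{Z_+,Z_0,Z_-,Z_0'\}.\tag{11}$$
From (4) and (11) we get that $\kappa(\pi_+Y,Z)$ and $\kappa(\pi_-Y,Z)$ lie in $2^{2s}W$.

Put $Y_0:=\pi_0(Y-Y_1)$ and $y:=\kappa(Y_0,Z_0)$. We have $(\phi-1)Y_0=\pi_0T$. Pairing this with $Z_0$ and with $Z_0'$ gives $\sigma^2(y)\equiv y$ modulo $2^{2s}W$. Thus $y\equiv\gamma$ modulo $2^{2s}W$ for some $\gamma=O(2^{2s})$ fixed by $\sigma^2$.

Let $C$ be the component of $Z_0$ in the degrees $(21,-21)$. Then $\kappa(C,Z)=1$ and $\kappa(\phi(C),Z)=0$. We multiply $h$ on the left by the $\phi$-invariant element $\exp(-\gamma C-\sigma(\gamma)\phi(C))$. The new $h=\exp Y$ still satisfies $\phi(h)=hg$ and $Y=Y_1+O(2^{2s})$, and now
$$\langle Yv,w\rangle=\kappa(Y,Z)\equiv\kappa(\pi_0Y_1,Z)=2^{2s-1}\sigma(z)\pmod{2^{2s}W}.$$

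**4.3.2. Integrality.** Write $h$ in blocks with respect to $N^1\oplus N^0\oplus N^{-1}$. All blocks are integral. To see that $h$ preserves $M$, we need two divisibilities.

First, the blocks $N^1\to N^0$ and $N^0\to N^{-1}$ must be divisible by $2^s$. They agree with the blocks of $Y_1$ up to $O(2^{2s})$. So this follows from (10), the choice of $N^0$, and skew-symmetry.

Second, we need $\langle hu,u'\rangle\in2^{2s}W$ for $u,u'\in\{v,w\}$. Modulo $U_0\otimes P$ and up to $O(2^{3s/2})$, we have $Y_1v\equiv2^szy_1$ and $Y_1w\equiv2^s(zy_2-ty_1)$. Formula (7) then gives the claim for $u=u'$. For the other two pairings it gives
$$2^{2s-1}(\pm\sigma(z)-z^2)\equiv0\pmod{2^{2s}W}.$$
Thus $h\in G(W)$. We conclude that $n_G\le3s-1<\ell(\mathfrak g)$. $\square$

**4.4. Example with smooth groups.** Let $p$ be arbitrary and let $e\ge1$. Let $G$ be the additive group scheme over $W$ of Witt vectors $(x_0,\dots,x_e)$. The normalized ghost components
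$$y_i:=\sum_{j\le i}p^{j-i}x_j^{p^{i-j}}$$
identify $G_B$ with $\mathbb G_a^{e+1}$ and $\operatorname{Lie}(G)$ with $W^{e+1}$. By Dwork's lemma,
$$G(W)=\{y\mid y_0\in W\text{ and }y_i-p^{-1}\sigma(y_{i-1})\in W\text{ for }1\le i\le e\}.$$
Define
$$\phi(y):=\bigl(p^{e+1}\sigma(y_e),\,p^{-1}\sigma(y_0),\dots,p^{-1}\sigma(y_{e-1})\bigr).$$

Let $M$ be the module of regular functions on $G$ of degree at most $p^e$ in the $y_i$. It contains the $x_i$, so translation defines a closed embedding $G\hookrightarrow\mathbf{GL}_M$. The induced action of $\phi$ on $M[\frac1p]$ makes $(M,\phi,G)$ a latticed $F$-isocrystal with a group.

On $\mathfrak g=W^{e+1}$ we have $\phi^{e+1}=p\sigma^{e+1}$. So all slopes are positive. The largest denominator in the maps $\phi^q$ with $q\ge0$ is $p^e$. Hence $\ell(\mathfrak g)=e$.

If $g\in G(W)$ is trivial modulo $p$, then its $y$-coordinates lie in $W$. The element $h:=-\sum_{q\ge0}\phi^q(g)$ lies in $p^{-e}W^{e+1}$ and satisfies $\phi(h)-h=g$. The coordinates of this equation show that $h\in G(W)$. Thus $n_G\le1$. This ends the proof of the Main Theorem A. $\square$

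## 5. Applications to isogeny classes

In this Section we prove Theorem 1.4.1. We use two results on $F$-crystals over a reduced $\mathbb F_p$-scheme. Newton polygons go up under specialization, and their strata are locally closed [Ka, 2.3.1 and 2.3.2]. Each stratum is affine over the base [Va1, Main Thm. B]. Thus, on the perfection of an irreducible variety, the complement of the open stratum is empty or of pure codimension $1$.

**5.1. Dimensions of orbits.** Let $G=\mathbf{GL}_M$ and let $r$ be the rank of $M$. Choose $N>m$ that bounds the $i$-numbers of all $(M,g\phi)$ with $g\in G(W)$. By Theorem 1.3 (b), it also bounds their level torsions.

Put $Y:=K_m/K_N$. The $\Gamma_m$-orbits in $Y$ correspond to the isomorphism classes of the pairs $(M,g\phi)$ with $g\in K_m$. By Proposition 3.2 (b), the identity component $\Gamma_m^0$ acts through a unipotent group. So all orbits of $\Gamma_m^0$ and of $\Gamma_m$ are closed.

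Replacing $\phi$ by $g\phi$ with $g\in K_m$ does not change $\Gamma_m$. Let $\alpha_1\le\dots\le\alpha_r$ be the slopes of $(M,g\phi)$, and put $\nu_g(i):=\alpha_1+\dots+\alpha_i$. The pair $(G,g\phi)$ is balanced. So by (2) and Lemma 2.3 (b), the orbit of $g$ has dimension $Nr^2-c_G(m)+s(g)$, where
$$s(g)=\sum_{i<j}(\alpha_j-\alpha_i)=(r-1)\nu_g(r)-2\sum_{i=1}^{r-1}\nu_g(i).$$
This dimension depends only on the Newton polygon, and it drops strictly when the polygon goes up.

**5.2. Proof of 1.4.1.** We lift the universal point of $Y$ to $K_m$ and multiply $\phi$ by a power of $p$. This gives an $F$-crystal on $Y$. Let $Y_\nu$ be the Newton stratum that contains $1$.

Suppose that $Y_\nu$ is a finite union of orbits. Then it is closed, and its dimension $e$ is that of each of its orbits. Moreover $Y_\nu\ne Y$. Otherwise the irreducible variety $Y$ would be a single orbit, contrary to $m<\ell_G=n_G$.

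Among the closed, irreducible, $\Gamma_m^0$-stable subsets of $Y$ that meet $Y_\nu$ and are not contained in it, choose a minimal one $Y'$. The complement of its open Newton stratum contains $Y'\cap Y_\nu$. Let $Y''$ be an irreducible component of this complement that meets $Y_\nu$. It is stable under $\Gamma_m^0$, so minimality gives $Y''\subseteq Y_\nu$. By purity, $\dim Y'\le e+1$.

By Subsection 5.1, a point of the open stratum of $Y'$ has a closed $\Gamma_m^0$-orbit of dimension at least $e+1$. This orbit must be all of $Y'$, which contradicts $Y'\cap Y_\nu\ne\emptyset$. Hence $Y_\nu$ contains infinitely many orbits. The statement on $p$-divisible groups follows by Dieudonné theory. $\square$

## 6. On the Main Theorem B

Let $(M,\phi)$ be the Dieudonné module of $D$, and let $E:=\operatorname{End}(M)$. Then $A:=E^\phi$ is an order in a semisimple $\mathbb Q_p$-algebra, and $O_0=A\otimes_{\mathbb Z_p}W$.

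We use two facts from [Re, Sect. 39]. There is a hereditary order $A'\supseteq A$ with $\operatorname{rad}A\subseteq\operatorname{rad}A'$. In a hereditary order $A'$, one can write $1$ as a sum of orthogonal idempotents $e_i$ such that each $e_iA'e_i$ is the maximal order of a division algebra.

We also recall that a simple $p$-divisible group whose endomorphism ring is a maximal order is minimal, and that products of minimal groups are minimal (see [Oo1] and [LNV, Sect. 2]).

**6.1. The lower bound.** Put $n:=n_D\ge1$. By Theorem 1.3 (b), we have $p^nE\subseteq O(E)$. Hence $\mathfrak j:=\pi_0(p^nE)$ is a two-sided ideal of $O_0$.

Let $x\in p^nE$. Its three components lie in $E$, and $\pi_+x+\pi_0x\equiv-\pi_-x$ modulo $pE$. The right side is nilpotent. The left side has the same characteristic polynomial as $\pi_0x$. So $\pi_0x$ is topologically nilpotent, and therefore
$$\mathfrak j\subseteq\operatorname{rad}O_0=(\operatorname{rad}A)\otimes W\subseteq(\operatorname{rad}A')\otimes W.$$
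For $x\in E$ and $y\in A'$, we deduce that
$$\operatorname{tr}(p^nxy)=\operatorname{tr}(\pi_0(p^nx)\,y)\in pW.$$
The trace form on $E$ is perfect. Hence $p^{n-1}A'\subseteq E$.

It follows that $M':=A'M$ is a Dieudonné module with $M\subseteq M'\subseteq p^{1-n}M$. Each summand of $M'=\bigoplus e_iM'$ is simple up to isogeny and has a maximal endomorphism ring. Thus $M'$ is minimal, and $q_D\le n-1$. $\square$

**6.2. Optimality.** Let $q\ge0$. The supersingular group of [Va3, Ex. 4.7.1] of dimension $2q+1$ has $q_D=q$ and $n_D=2q+1$.

For the lower bound, take $d=q+1$ and $c\ge\max\{1,d(d-1)\}$. Let $M$ have the basis $(e_i)_{i\in\mathbb Z/(c+d)\mathbb Z}$. Put $\phi(e_i)=pe_{i+1}$ for $1\le i\le d$ and $\phi(e_i)=e_{i+1}$ for the other $i$.

The group $D$ is isoclinic and has $a$-number $1$. For such groups, [LNV, Thm. 1.5] gives $q_D=\lfloor cd/(c+d)\rfloor$, which here equals $q$. As $D$ is $F$-cyclic, [Va3, Thm. 1.5.2] gives $n_D\le\min\{c,d\}\le q+1$. So $n_D=q_D+1$. This ends the proof of the Main Theorem B. $\square$

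**6.3. Proof of 1.6.1.** Let $M_i$ be the Dieudonné module of $D_i$, and put $q_i:=q_{D_i}$. Level modules commute with direct sums. By Theorem 1.3 (b), it therefore suffices to bound the numbers $\ell(\operatorname{Hom}(M_i,M_j))$. For $i=j$, this number is at most $n_{D_i}$.

Let $i\ne j$. Choose minimal modules $M_i'$ with $M_i\subseteq M_i'\subseteq p^{-q_i}M_i$. Put $E_{ij}:=\operatorname{Hom}(M_i,M_j)$ and $E'_{ij}:=\operatorname{Hom}(M_i',M_j')$. Then
$$p^{q_j}E'_{ij}\subseteq E_{ij}\subseteq p^{-q_i}E'_{ij}.$$
The module $M_i'\oplus M_j'$ is minimal, so $\ell(E'_{ij})\le1$ by [Va3, Thm. 1.6]. Hence
$$p^{q_i+q_j+1}E_{ij}\subseteq p^{q_j}O(E'_{ij})\subseteq O(E_{ij}).$$
By the Main Theorem B, we have $q_i\le\max\{1,n_{D_i}\}-1$; this also holds if $D_i$ is étale or multiplicative, since then $q_i=0$. The Corollary follows. $\square$

## References

[Ad] J. D. Adler, *Refined anisotropic K-types and supercuspidal representations*, Pacific J. Math. **185** (1998), pp. 1–32.

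[BR] P. Bardsley and R. W. Richardson, *Étale slices for algebraic transformation groups in characteristic p*, Proc. London Math. Soc. (3) **51** (1985), pp. 295–317.

[GV] O. Gabber and A. Vasiu, *Dimensions of group schemes of automorphisms of truncated Barsotti–Tate groups*, Int. Math. Res. Not. (2013), no. 18, pp. 4285–4333.

[Ka] N. M. Katz, *Slope filtration of F-crystals*, Astérisque **63** (1979), pp. 113–164.

[KV] D. Kazhdan and Y. Varshavsky, *Endoscopic decomposition of certain depth zero representations*, Studies in Lie theory, Progr. Math., Vol. **243**, Birkhäuser, Boston, 2006.

[LNV] E. Lau, M.-H. Nicole, and A. Vasiu, *Stratifications of Newton polygon strata and Traverso's conjectures for p-divisible groups*, Ann. of Math. (2) **178** (2013), pp. 789–834.

[Ni] S. Nie, *On isomorphism numbers of "F-crystals"*, arXiv:1403.2095.

[NV] M.-H. Nicole and A. Vasiu, *Minimal truncations of supersingular p-divisible groups*, Indiana Univ. Math. J. **56** (2007), pp. 2887–2897.

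[Oo1] F. Oort, *Minimal p-divisible groups*, Ann. of Math. (2) **161** (2005), pp. 1021–1036.

[Oo2] F. Oort, *Simple p-kernels of p-divisible groups*, Adv. Math. **198** (2005), pp. 275–310.

[Re] I. Reiner, *Maximal orders*, Academic Press, London, 1975.

[SS] T. A. Springer and R. Steinberg, *Conjugacy classes*, Seminar on algebraic groups and related finite groups, Lecture Notes in Math., Vol. **131**, Springer-Verlag, Berlin, 1970.

[Va1] A. Vasiu, *Crystalline boundedness principle*, Ann. Sci. École Norm. Sup. **39** (2006), pp. 245–300.

[Va2] A. Vasiu, *Level m stratifications of versal deformations of p-divisible groups*, J. Algebraic Geom. **17** (2008), pp. 599–641.

[Va3] A. Vasiu, *Reconstructing p-divisible groups from their truncations of small level*, Comment. Math. Helv. **85** (2010), pp. 165–202.

[VW] E. Viehmann and T. Wedhorn, *Moduli of truncated shtukas and displays*, with an appendix by C. Lang, arXiv:2506.01740.

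[Wi] G. Willis, *The structure of totally disconnected, locally compact groups*, Math. Ann. **300** (1994), pp. 341–363.

[Xi] X. Xiao, *Subtle invariants of F-crystals*, arXiv:1311.4009.
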